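\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryD}{Corollary D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cg}[1]{\overline{\langle #1\rangle}}
\newcommand{\EpiEq}{{\rm Epi}({\bf LCG},G)={\rm cEpi}({\bf LCG},G)}

\title[Automatic continuity and abstract quotients]{Automatic continuity and abstract quotients of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
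We determine the discrete groups $G$ for which every homomorphism from a locally compact Hausdorff group to $G$ maps some open normal subgroup onto a finite group. They are exactly the groups that contain none of $\Q$, $\Z_p$, $\Z(p^\infty)$, $\bigoplus_\N\Z/p\Z$ and $\prod_{p\in\pi}\Z/p\Z$, where $p$ is a prime and $\pi$ an infinite set of primes. This is the optimal form of a theorem of Keppeler, M\"oller and Varghese, and it applies to all CAT$(0)$ groups and all Helly groups.

We also prove that torsion abstract quotients of compact groups are locally finite, and that countable ones are virtually locally soluble. It follows that every homomorphism from a locally compact Hausdorff group onto a countably infinite simple group is continuous.

\medskip
\noindent{\bf Key words.} \textit{Automatic continuity, locally compact groups, profinite groups, locally finite groups}

\medskip
\noindent{\bf 2020 Mathematics Subject Classification.} Primary: 22D05; Secondary: 20E18, 20F50, 20F65
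\end{abstract}

\maketitle

\section{Introduction}

A homomorphism from a locally compact group $L$ to a discrete group $G$ is continuous precisely when it kills an open subgroup. The size of the images of open subgroups therefore measures the failure of continuity, and we want to bound it in terms of the algebraic structure of $G$. {\em All topological groups below are Hausdorff, and homomorphisms and quotients are abstract unless they are called continuous.} As in \cite{KMV}, we write $\EpiEq$ if every homomorphism from a locally compact group onto $G$ is continuous.

The subject goes back to Dudley \cite{Dudley}, who treated free and free abelian targets. Corson and Varghese \cite{CV} showed that all homomorphisms from locally compact groups to $G$ are continuous if and only if $G$ contains none of $\Q$, $\Z_p$ and $\Z/p\Z$. For targets with torsion, Keppeler, M\"oller and Varghese \cite[Thm.~B]{KMV}, building on \cite{KV}, considered the following conditions:
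\begin{enumerate}[(i)]
\item $G$ contains neither $\Q$ nor a group $\Z_p$ of $p$-adic integers,
\item $G$ contains no Pr\"ufer group $\Z(p^\infty)$,
\item every torsion subgroup of $G$ is artinian,
\item every normal torsion subgroup of $G$ is trivial.
\end{enumerate}
They proved that under (i)--(iii) every homomorphism $L\to G$ maps an open normal subgroup onto a torsion group, so that (i)--(iv) imply $\EpiEq$. Condition (iii) is hard to check, and it remains as a hypothesis in their results on CAT$(0)$ groups and Helly groups. Recently Conner, Corson and Kent \cite[Thm.~8]{CCK} obtained a torsion conclusion, for a wider class of domains, when $|G|<2^{\aleph_0}$ and $G$ is residually of finite exponent. This leads to the following question.

\noindent\rule{\textwidth}{0.05cm}
\begin{quote}
{\em For exactly which discrete groups $G$ does every homomorphism from a locally compact group to $G$ map an open subgroup onto a finite group, or onto a torsion group?}
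\end{quote}
\noindent\rule{\textwidth}{0.05cm}

For a set $\pi$ of primes put $\Pi(\pi)=\prod_{p\in\pi}\Z/p\Z$. In lists of excluded subgroups, $p$ ranges over all primes and $\pi$ over all \emph{infinite} sets of primes. Our main theorem answers the first half of the question.

\begin{theoremA}
For a discrete group $G$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $G$ contains none of the groups $\Q$, $\Z_p$, $\Z(p^\infty)$, $\bigoplus_\N\Z/p\Z$, $\Pi(\pi)$.
\item Every homomorphism from a compact group to $G$ has finite image.
\item Every homomorphism from a locally compact group to $G$ maps some open normal subgroup onto a finite group.
\end{enumerate}
If these conditions hold, then $\EpiEq$ if and only if $G$ has no non-trivial finite normal subgroup.
\end{theoremA}

Conditions (i)--(iii) imply (a), because the last two groups in (a) have non-artinian torsion subgroups. Thus Theorem A weakens the hypothesis of \cite[Thm.~B]{KMV} to a necessary and sufficient one, which involves only abelian subgroups. It also replaces ``torsion'' by ``finite'', both in the conclusion and in (iv). The second half of the question has a similar answer.

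\begin{theoremB}
Let $G$ be a discrete group.
\begin{enumerate}[\rm(1)]
\item Suppose that $G$ contains none of $\R$, $\Z_p$, $\Pi(\pi)$. Then for every homomorphism $\varphi\colon L\to G$ from a locally compact group there is an open subgroup $U\subseteq L$ such that $\varphi(U)$ has a divisible abelian normal subgroup with locally finite quotient. If $|G|<2^{\aleph_0}$, then the hypothesis is automatic and $U$ can be chosen normal.
\item Every homomorphism from a locally compact group to $G$ maps some open subgroup onto a torsion group if and only if $G$ contains none of $\Q$, $\Z_p$, $\Pi(\pi)$. In that case the torsion group can be chosen locally finite.
\end{enumerate}
\end{theoremB}

So for $|G|<2^{\aleph_0}$ the conditions (ii) and (iii) can simply be deleted from \cite[Thm.~B]{KMV}. This fails for $|G|=2^{\aleph_0}$, see Example \ref{ex:large}. Theorem B also shows that every torsion quotient of a compact group is locally finite. For continuous quotients this is the theorem of Wilson and Zelmanov \cite{Wilson,Zelmanov}, which we use.

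For countable targets we can say more, with no assumption on subgroups at all.

\begin{theoremC}
Let $G$ be a countable discrete group. Every homomorphism from a locally compact group to $G$ maps some open normal subgroup onto a virtually locally soluble group. In particular, every countable quotient of a compact group is virtually locally soluble.

If no non-trivial normal subgroup of $G$ is finite, or a $\Q$-vector space, or a locally soluble torsion group, then $\EpiEq$.
\end{theoremC}

The closest earlier results are due to Nikolov and Segal \cite[Thms.~1.11, 1.13]{NS}. They proved that finitely generated quotients of a compact group $K$ are finite. If $K/K^\circ$ is topologically finitely generated, they also proved that a countably infinite quotient of $K$ has an infinite virtually abelian quotient. Kramer \cite{Kramer} extended the first statement to almost connected groups. Theorem C needs no finite generation on either side.

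\begin{corollaryD}
The equality $\EpiEq$ holds if $G$ is
\begin{enumerate}[\rm(1)]
\item a subgroup of a ${\rm CAT}(0)$ group or of a metrically injective group (e.g.\ of a Helly group), provided that $G$ has no non-trivial finite normal subgroup,
\item a free Burnside group of finite rank at least $2$ and odd exponent at least $665$,
\item a countable group with trivial amenable radical,
\item a countably infinite simple group.
\end{enumerate}
\end{corollaryD}

\subsection*{Structure of the proofs}
We begin with Theorem B. Its hypothesis forces the kernel to meet every procyclic subgroup in a large subgroup. Using the theorems of Wilson--Zelmanov and Nikolov--Segal, we pass from procyclic to topologically finitely generated profinite groups. Connected groups are handled by Lie theory. For Theorem A it then remains to exclude an infinite locally finite image all of whose $p$-subgroups are finite. Such a group is residually finite, and an infinite system of equations produces an element of infinite order in it. Theorem C is proved by a diagonal argument. If a countable locally finite image is not virtually locally soluble, we construct profinite words with constants which omit its elements one after the other. Compactness then yields an element different from all of them. All three theorems depend, through the quoted results, on the classification of finite simple groups.

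\section{Preliminaries}

We write $X'$ for the abstract commutator subgroup of a group $X$, $X^d$ for its $d$-th Cartesian power, and $[X,y]$ for the set $\{[x,y]\mid x\in X\}$. For profinite groups, ``finitely generated'' is meant topologically.

\subsection{Locally compact groups}

\begin{theorem}\label{structure}
\begin{enumerate}[\rm(1)]
\item (Iwasawa's splitting theorem \cite[Thm.~C]{HK}) For every locally compact group $L$ there are a compact subgroup $C$, a connected Lie group $\Lambda$ and a continuous homomorphism $\psi\colon\Lambda\to L$ such that $\psi(\Lambda)$ centralizes $C$ and $\psi(\Lambda)C$ is open.
\item (Lee's theorem \cite[Thm.~9.41]{HM}) Every compact group $C$ has a closed profinite subgroup $K$ with $C=C^\circ K$.
\item (\cite[Thms.~9.2, 9.24, 9.35]{HM}) A compact connected group is divisible. Its commutator subgroup is closed and is the image of a product of simply connected compact almost simple Lie groups.
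\end{enumerate}
\end{theorem}

The next lemma is a reformulation of a result of Conner and Corson.

\begin{lemma}\label{stable}
Let $\varphi\colon L\to G$ be a homomorphism, where $L$ is locally compact and $|G|<2^{\aleph_0}$. Then $L$ has an open normal subgroup $L_1$ such that $\varphi(U)=\varphi(L_1)$ for every open subgroup $U\subseteq L_1$.
\end{lemma}
\begin{proof}
By \cite[Prop.~3.5]{CC} there is an open identity neighbourhood $V$ such that all identity neighbourhoods $W\subseteq V$ have the same image $D$. Choosing $W$ with $WW^{-1}\subseteq V$, or with $gWg^{-1}\subseteq V$ for a given $g\in L$, we see that $D$ is a normal subgroup of $\varphi(L)$. Put $L_1=\varphi^{-1}(D)$.
\end{proof}

\subsection{Cotorsion groups}
An abelian group $A$ is \textit{cotorsion} if ${\rm Ext}(\Q,A)=0$. Every quotient of a compact abelian group is cotorsion. A cotorsion group has the form $D\oplus\prod_pR_p$, where $D$ is divisible and $R_p$ is a reduced $\Z_p$-module. A divisible abelian group is a direct sum of copies of $\Q$ and of Pr\"ufer groups. An infinite abelian $p$-group contains $\Z(p^\infty)$ or $\bigoplus_\N\Z/p\Z$. For these facts see \cite[Chaps.~4, 6, 9]{Fuchs}.

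\begin{lemma}\label{cotorsion}
A cotorsion group that contains none of $\Z_p$, $\Pi(\pi)$ is the direct sum of a $\Q$-vector space and a torsion group.
\end{lemma}
\begin{proof}
An element of infinite order in $R_p$ would generate a submodule isomorphic to $\Z_p$. Hence each $R_p$ is a $p$-group. Only finitely many $R_p$ are non-zero, since otherwise their product would contain some $\Pi(\pi)$.
\end{proof}

\subsection{Finite, profinite and locally finite groups}

\begin{theorem}\label{finite}
\begin{enumerate}[\rm(1)]
\item (see \cite[\S 1.3.2]{NS}) A non-abelian finite simple group $S$ is generated by two elements, and ${\rm Out}(S)$ is soluble of derived length at most $3$.
\item (Larsen--Shalev--Tiep \cite{LST}) For fixed $q\geq 1$, every element of every sufficiently large non-abelian finite simple group is a product of two $q$-th powers.
\item (Liebeck--Pyber--Shalev \cite{LPS}) There is an integer $b\geq 1$ such that every finite group has at most $n^b$ core-free maximal subgroups of index $n$, for all $n$.
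\end{enumerate}
\end{theorem}

For a profinite group $H$, let $H_0$ be the intersection of all open normal subgroups with almost simple quotient. If there are none, then $H_0=H$.

\begin{theorem}\label{profinite}
Let $H$ be a finitely generated profinite group.
\begin{enumerate}[\rm(1)]
\item (Wilson, Zelmanov \cite{Wilson,Zelmanov}) If $H$ is a torsion group, then it is finite.
\item (Nikolov--Segal \cite[Thm.~1.5]{NS}) If $Y\subseteq H$ is finite and $H=H_0\cg{Y}=\overline{H'\langle Y\rangle}$, then $H$ is topologically generated by finitely many conjugates of elements of $Y$.
\item (Nikolov--Segal \cite[Thm.~1.6]{NS}) If $\{y_1,\dots,y_r\}$ is a symmetric topological generating set of $H$, then every element of $H'$ is a product of $c(r)$ elements of $[H,y_1]\cdots[H,y_r]$, where $c(r)$ depends only on $r$. In particular $H'$ is closed.
\end{enumerate}
\end{theorem}

A \textit{Chernikov} group is a finite extension of a direct sum of finitely many Pr\"ufer groups. By $O_{p'}(Q)$ we denote the largest normal subgroup of a torsion group $Q$ that has no elements of order $p$.

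\begin{theorem}\label{locfin}
Let $Q$ be a locally finite group.
\begin{enumerate}[\rm(1)]
\item (Hall--Kulatilaka \cite{HallK}, Kargapolov) If $Q$ is infinite, then it has an infinite abelian subgroup.
\item (Belyaev \cite{Belyaev}) If the $p$-subgroups of $Q$ are Chernikov for all $p$, then $Q$ is virtually locally soluble.
\item (Kargapolov, see \cite[Thm.~2.5.12]{Dixon}) If $Q$ is locally soluble and its $p$-subgroups are Chernikov for all $p$, then $Q/O_{p'}(Q)$ is Chernikov for all $p$.
\end{enumerate}
\end{theorem}

We need the following known consequence.

\begin{lemma}\label{resfin}
A locally finite group $Q$ whose $p$-subgroups are finite for all $p$ is residually finite.
\end{lemma}
\begin{proof}
By Theorem \ref{locfin}(2) we may assume that $Q$ is locally soluble. Then $Q/O_{p'}(Q)$ is Chernikov, and its divisible part is a $p$-group. A maximal $p$-subgroup $P$ of $Q$ is a Sylow subgroup of every finite subgroup containing it. Hence finite $p$-subgroups of quotients of $Q$ have order at most $|P|$, and so $Q/O_{p'}(Q)$ is finite. Finally, $\bigcap_pO_{p'}(Q)=1$.
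\end{proof}

\section{Locally finite images}

In this section we prove Theorem B. Call a group \textit{tame} if it contains none of $\R$, $\Z_p$, $\Pi(\pi)$.

\begin{lemma}\label{star}
Let $N$ be the kernel of a homomorphism $\varphi$ from a profinite group $H$ to a tame group. Then
\begin{equation}\tag{$*$}
\text{for every $g\in H$ there are $h\in N$ and $m\geq 1$ with $\cg{h}=\cg{g^m}$.}
\end{equation}
\end{lemma}
\begin{proof}
The group $A=\varphi(\cg{g})$ is cotorsion and tame. By Lemma \ref{cotorsion}, its torsion subgroup has index less than $2^{\aleph_0}$. Fix injections $\iota_p\colon[0,1)\to\Z_p$, and for $t\in[0,1)$ put
$$\lambda(t)=\big(\lfloor pt\rfloor+p\,\iota_p(t)\big)_p\in\prod\nolimits_p\Z_p=\widehat{\Z}.$$
For $s\neq t$, all coordinates of $\lambda(s)-\lambda(t)$ are non-zero, and those with $p|s-t|\geq 1$ are units. By the pigeonhole principle there are $s\neq t$ and $e\geq 1$ such that $g^\nu\in N$ for $\nu=e(\lambda(s)-\lambda(t))$. We have $\nu\widehat{\Z}=m\widehat{\Z}$ for some integer $m\geq1$, so $h=g^\nu$ is as required.
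\end{proof}

The reduction to abelian and semisimple quotients in the next proof follows the strategy of \cite{NS}.

\begin{proposition}\label{fg}
Let $H$ be a finitely generated profinite group and $N$ a normal subgroup satisfying $(*)$. Then $\overline N$ is open, it is topologically generated by a finite subset of $N$, and $\overline N/N$ is divisible abelian.
\end{proposition}
\begin{proof}
By $(*)$ the group $H/\overline N$ is torsion, hence finite by Theorem \ref{profinite}(1). So $\overline N$ is open and finitely generated. Replacing $H$ by $\overline N$, we assume that $N$ is dense. Let $x_1,\dots,x_k$ be topological generators of $H$.

\textit{Step 1: There is a finite set $Y\subseteq N$ with $\overline{H'\langle Y\rangle}=H$.}\\
Applying $(*)$ to $x_1,\dots,x_k$ gives elements of $N$ which topologically generate an open subgroup of $H/H'$. By density, its cosets have representatives in $N$. Add these.

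\textit{Step 2: There is a closed normal subgroup $T\subseteq NH_0$ such that $H/T$ is soluble.}\\
Let $U_i$, $i\in I$, be the open normal subgroups with almost simple quotient, and let $S_i$ be the socle of $H/U_i$. As $H$ is finitely generated, each value of $|S_i|$ occurs for only finitely many $i$. Let $T$ be the preimage of $\prod S_i$ under $H\to\prod H/U_i$. By Theorem \ref{finite}(1), $T$ contains $H'''$. So $H/T$ is soluble and $T$ maps onto each $S_i$. The kernels $T\cap U_i$ are distinct, because $U_i$ is the centralizer of $T/(T\cap U_i)$ in $H$. Hence $T$ maps onto every finite subproduct, and by compactness $\Sigma:=T/H_0$ equals $\prod S_i$.

The normal subgroup $M=NH_0/H_0$ of $H/H_0$ is dense and satisfies $(*)$. We have to show that $\Sigma\subseteq M$. By density $M$ does not centralize the normal subgroup $S_i$, so $S_i=[M,S_i]\subseteq M$.

Let $n_i$ be the largest $n\leq|S_i|$ such that $S_i$ is generated by four $n!$-th powers. By Theorem \ref{finite}(1) and (2), for each $n$ we have $n_i\geq n$ for all but finitely many $i$. Choose $g_1,\dots,g_4\in\Sigma$ such that, for every $i$, the $n_i!$-th powers of their $i$-th coordinates generate $S_i$. Take $h_j\in M$ and $m_j\geq1$ with $\cg{h_j}=\cg{g_j^{m_j}}$. Then $h_j\in\Sigma$, and the $i$-th coordinates of $h_1,\dots,h_4$ generate $S_i$ whenever $n_i\geq\max m_j$. Add generators of the finitely many remaining $S_i$, and add inverses. We obtain $y_1,\dots,y_r\in M\cap\Sigma$ which project to a symmetric generating set of every $S_i$. By Theorem \ref{profinite}(3), applied in each coordinate, every element of $\Sigma$ is a product of $c(r)$ elements of $[\Sigma,y_1]\cdots[\Sigma,y_r]\subseteq M$.

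\textit{Step 3: Conclusion.}\\
Since $H/T$ is soluble, $(H/T)_0=H/T$. By Theorem \ref{profinite}(2), applied to $H/T$, we can add finitely many conjugates to $Y$ so that $H=T\cg{Y}$. By Step 2 each $x_j$ now lies in $H_0N\cg{Y}$. After adding $k$ more elements of $N$ to $Y$ we therefore have $H=H_0\cg{Y}$. By Theorem \ref{profinite}(2), applied to $H$, a finite subset of $N$ generates $H$ topologically. Theorem \ref{profinite}(3) then gives $H'\subseteq N$. For $q\geq1$ the $q$-th powers form an open subgroup of $H/H'$. As $N$ is dense, every element of $H/N$ is a $q$-th power.
\end{proof}

We turn to connected groups. For countable quotients of compact connected groups the next lemma is due to Nikolov and Segal \cite{NS}, whose proof also reduces to ${\rm SU}(2)$; see also \cite{Kramer}.

\begin{lemma}\label{connected}
Let $X$ be a connected Lie group or a compact connected group, and let $\varphi$ be a homomorphism from $X$ to a tame group $G$. Then $\varphi(X)$ is divisible abelian.
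\end{lemma}
\begin{proof}
Let $N=\ker\varphi$, and suppose first that $X$ is a Lie group with Lie algebra $\mathfrak x$. Both $\R$ and $\R/\Z$ contain abstract copies of $\R$. So for every one-parameter subgroup $\gamma\colon\R\to X$ the group $\gamma^{-1}(N)$ is non-cyclic, hence dense. Therefore $N$ is dense in $X$. By Yamabe's theorem \cite[Thm.~9.6.1]{HN}, the path component of $1$ in $N$ is an analytic subgroup; let $\mathfrak n$ be its Lie algebra. For $g\in N$ and $\xi\in\mathfrak x$, the path $g\exp(t\xi)g^{-1}\exp(-t\xi)$ lies in $N$. Thus ${\rm Ad}(g)\xi-\xi\in\mathfrak n$, and by density this holds for all $g\in X$. It follows that $[\mathfrak x,\mathfrak x]\subseteq\mathfrak n$ and $X'\subseteq N$. The abelian group $\varphi(X)$ is generated by images of $\R$, so it is divisible.

Next we show that every homomorphism ${\rm SU}(2)^I\to G$ is trivial, for any set $I$. It kills the diagonal ${\rm SU}(2)$ by the first part. Every unit quaternion is a product of two pure unit quaternions, and these are all conjugate. Hence every element of ${\rm SU}(2)^I$ is a product of two conjugates of a diagonal element.

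Now let $X$ be compact and connected. By Theorem \ref{structure}(3) it suffices to show that every homomorphism $\prod S_j\to G$ is trivial, where the $S_j$ are simply connected compact almost simple Lie groups. The Dynkin diagram of $S_j$ is a tree, so the simple roots split into two sets of pairwise non-adjacent roots. Within each set the root subgroups ${\rm SU}(2)$ commute. A maximal torus $T_j$ is the product of the circles belonging to the simple roots. Hence $\prod T_j$ lies in the product of the images of two homomorphisms ${\rm SU}(2)^{I_1}\to\prod S_j$ and ${\rm SU}(2)^{I_2}\to\prod S_j$, and so it is killed. Every element of $\prod S_j$ is conjugate into $\prod T_j$.
\end{proof}

We call a homomorphism from a profinite group to a discrete group \textit{locally continuous} if it is continuous on every finitely generated closed subgroup. The image of such a homomorphism is locally finite.

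\begin{proposition}\label{reduction}
Let $\varphi$ be a homomorphism from a locally compact group $L$ to a tame group. Then there are an open subgroup $U\subseteq L$, a divisible abelian normal subgroup $A$ of $\varphi(U)$ and a profinite subgroup $K\subseteq U$ such that the induced map $K\to\varphi(U)/A$ is surjective and locally continuous.
\end{proposition}
\begin{proof}
Let $N=\ker\varphi$, and let $U=\psi(\Lambda)C$ and $C=C^\circ K$ be as in Theorem \ref{structure}. Put
$$A_1=\varphi(\psi(\Lambda)),\qquad A_2=\varphi(C^\circ),\qquad A_3=\bigcup_H\varphi(\overline{H\cap N}),$$
where $H$ runs over the finitely generated closed subgroups of $K$. The groups $A_1$ and $A_2$ are divisible abelian by Lemma \ref{connected}. So is the directed union $A_3$, by Lemma \ref{star} and Proposition \ref{fg}. All three are normalized by $\varphi(K)$, and $A_1$ is central in $\varphi(U)$.

We claim that $A_3$ centralizes $A_2$. The group $K$ acts on the compact abelian group $M=C^\circ/(C^\circ)'$, and $\varphi$ induces a surjection $M\to A_2$. Given $H$, choose a finite set $Y\subseteq H\cap N$ with $\cg{Y}=\overline{H\cap N}$. Then $M_1=\prod_{y\in Y}[M,y]$ is a closed subgroup of $M$ with trivial image in $A_2$. The elements $k\in K$ with $[M,k]\subseteq M_1$ form a closed subgroup. It contains $Y$, hence also $\overline{H\cap N}$. This proves the claim.

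Thus $A=A_1A_2A_3$ is a divisible abelian normal subgroup of $\varphi(U)=A\varphi(K)$. For every $H$, the open subgroup $\overline{H\cap N}$ of $H$ is mapped into $A$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem B}]
The first claim of (1) follows from Proposition \ref{reduction}. If $|G|<2^{\aleph_0}$, apply it to the group $L_1$ of Lemma \ref{stable}. This shows that $\varphi(L_1)$ has the stated form.

For (2), suppose that $G$ contains none of $\Q$, $\Z_p$, $\Pi(\pi)$. Then $G$ is tame and its divisible abelian subgroups are torsion. So the group $\varphi(U)$ in (1) is an extension of locally finite groups, hence locally finite. Conversely, $\Z_p$ and $\Pi(\pi)$ are compact, and $\Q$ is a direct summand of the circle group. So each of them is the image of a compact group. The image of an open subgroup has finite index in it and is therefore not torsion.
\end{proof}

\section{Proof of Theorem A}

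Nested equations like those in Step 2 below are a classical tool, see \cite{Dudley}. They are used in the same way, with commuting coefficients, in \cite[\S 2]{CCK}. The minimality argument in Step 3 is taken from \cite[\S 6]{KV}.

\begin{proof}[{\bf Proof of Theorem A}]
Open subgroups of compact groups have finite index, so (c) implies (b). Every group listed in (a) is an infinite quotient of a compact group: $\Z_p$ and $\Pi(\pi)$ are compact, $\Q$ and $\Z(p^\infty)$ are direct summands of the circle group, and $\bigoplus_\N\Z/p\Z$ is a direct summand of $\prod_\N\Z/p\Z$. So (b) implies (a). From now on assume (a). Let $\varphi\colon K\to G$ be a homomorphism from a compact group, and put $Q=\varphi(K)$.

\textit{Step 1: $Q$ is locally finite and residually finite.}\\
By Theorem B(2), $Q$ has a locally finite subgroup of finite index, so it is locally finite. By Theorem \ref{locfin}(1), an infinite $p$-subgroup of $Q$ would contain an infinite abelian $p$-group, which (a) excludes. Now apply Lemma \ref{resfin}.

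\textit{Step 2: $Q$ is finite, so {\rm(b)} holds.}\\
Otherwise $Q$ has an infinite abelian subgroup $A$. Its primary components are finite, so it has elements of infinitely many prime orders. Inductively choose $a_n\in A$ of prime order $p_n$ and a normal subgroup $R_n$ of finite index $m_n$ in $Q$ such that
$$p_n>n\,m_1\cdots m_{n-1}\qquad\text{and}\qquad a_n\notin R_n.$$
Lift $a_n$ to $\tilde a_n\in K$. The inverse limit of the continuous maps $K\to K$, $x\mapsto\tilde a_nx^{m_n}$, is non-empty by compactness. Applying $\varphi$, we find $x_n\in Q$ with $x_n=a_nx_{n+1}^{m_n}$ for all $n\geq 1$. Since $x_{n+1}^{m_n}\in R_n$ and the $a_j$ commute,
$$x_1\equiv a_1a_2^{m_1}\cdots a_n^{m_1\cdots m_{n-1}}\pmod{R_n}.$$
In $Q/R_n$ the last factor has order $p_n$. The other factors have order prime to $p_n$, because $p_j\leq m_j<p_n$ for $j<n$. So $p_n$ divides the order of $x_1$ for every $n$. This is impossible in a torsion group.

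\textit{Step 3: {\rm(c)} holds.}\\
Let $\varphi\colon L\to G$ be a homomorphism from a locally compact group. By (a), the group $A$ in Proposition \ref{reduction} is trivial. By (b), some open subgroup $U$ therefore has finite image. Choose $U$ with $|\varphi(U)|$ minimal. Then $\varphi(U)=\varphi(U\cap gUg^{-1})$ for all $g\in L$. Hence $\varphi(U)$ is normal in $\varphi(L)$, and its preimage is the required open normal subgroup.

\textit{Step 4: Surjective homomorphisms.}\\
If $G$ has no non-trivial finite normal subgroup, then by (c) every surjection $L\to G$ has open kernel. Conversely, let $F\neq1$ be a finite normal subgroup of $G$. Form the locally compact group $L=F^\N\rtimes G$, where the discrete group $G$ acts by conjugation in each coordinate. For a non-principal ultrafilter $\omega$ on $\N$, the map $((f_n),g)\mapsto(\lim_\omega f_n)g$ is a homomorphism from $L$ onto $G$. It is non-trivial on $F^\N$ but kills the dense subgroup of finitely supported sequences. So it is not continuous.
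\end{proof}

\section{Proof of Theorem C}

In view of Proposition \ref{reduction}, the task is to prove the following.

\begin{proposition}\label{countable}
Let $\varphi\colon K\to Q$ be a locally continuous surjection from a profinite group onto a countable group. Then $Q$ is virtually locally soluble.
\end{proposition}

\subsection{Independent perfect subgroups}
We call a finite group $P$ \textit{monolithic} if it has a unique minimal normal subgroup $T$ and this subgroup, its \textit{socle}, is non-abelian. Then $T$ is a direct power of a simple group and $P$ embeds in ${\rm Aut}(T)$. A normal subgroup $C$ of a group $X$ is \textit{prime} if $X/C$ is finite and monolithic. If $X$ is profinite, we also require $C$ to be open. We use three elementary facts.

\begin{enumerate}
\item[(P1)] If $C$ is prime and the normal subgroups $X_1,X_2$ are not contained in $C$, then neither is $X_1\cap X_2$. Indeed, the image of $[X_1,X_2]$ in $X/C$ contains the socle.
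\item[(P2)] Let $B$ be a perfect subgroup and $R$ an (open) normal subgroup of finite index with $B\not\subseteq R$. Then there is a prime $C\supseteq R$ such that $B$ maps onto a non-trivial subgroup of the socle of $X/C$. Indeed, take $C\supseteq R$ maximal among the normal subgroups not containing $B$.
\item[(P3)] Let $X$ be finite, $C$ prime, and $B$ minimal among the normal subgroups not contained in $C$. Then $B$ is perfect, since $B'\not\subseteq C$. By (P1), every normal subgroup of $X$ contains $B$ or is contained in $C$.
\end{enumerate}

\begin{lemma}\label{independent}
Let $Q$ be a locally finite group which is not virtually locally soluble. Then some quotient of $Q$ has finite subgroups $E_1\subseteq E_2\subseteq\cdots$ and non-trivial perfect subgroups $B_n\subseteq E_n$ with the following property. If $I\subseteq\{1,\dots,n\}$ and $\rho$ is a homomorphism defined on $E_n$ with $\rho(B_m)\neq1$ for all $m\in I$, then
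$$|\langle\rho(B_m)\mid m\in I\rangle|\geq 2^{|I|}.$$
\end{lemma}
\begin{proof}
\textit{Case A: The monolithic quotients of finite subgroups of $Q$ have unbounded order.}\\
Then so have their socles. Choose finite subgroups $F_m$ and prime subgroups $C_m$ of $F_m$ such that the socle of $F_m/C_m$ has order at least $2^m$. Let $B_m\subseteq F_m$ be given by (P3), and put $E_n=\langle F_1,\dots,F_n\rangle$. If $\rho(B_m)\neq1$, then $F_m\cap\ker\rho\subseteq C_m$, so $|\rho(B_m)|\geq2^m$. Apply this with $m=\max I$.

\textit{Case B: These orders are bounded by some $k$.}\\
Then every prime subgroup of $Q$ has index at most $k$. We claim that there are infinitely many of them. Otherwise their intersection has finite index, so it contains a finite perfect subgroup $B\neq1$. By (P2), every finite subgroup containing $B$ has a homomorphism to ${\rm Sym}(k)$ which is non-trivial on $B$. An inverse limit of non-empty finite sets is non-empty, so $Q$ has such a homomorphism too. By (P2), some prime subgroup of $Q$ does not contain $B$, a contradiction.

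Let $\mathcal C_0$ be an infinite set of prime subgroups of $Q$, all of the same index. We construct infinite sets $\mathcal C_m\subseteq\mathcal C_{m-1}$, members $C_m\in\mathcal C_{m-1}\setminus\mathcal C_m$ and finite perfect subgroups $B_m\not\subseteq C_m$ such that
$$B_m\subseteq X\quad\text{for all }X\in\mathcal C_m\cup\{C_1,\dots,C_{m-1}\}.$$
Take distinct $C,\tilde C\in\mathcal C_{m-1}$ and a finite subgroup $F$ which maps onto $Q/(C\cap\tilde C\cap C_1\cap\dots\cap C_{m-1})$. The groups $C,\tilde C,C_1,\dots,C_{m-1}$ have distinct intersections with $F$. After interchanging $C$ and $\tilde C$ if necessary, the set $\mathcal C_m=\{X\in\mathcal C_{m-1}\mid X\cap F\neq C\cap F\}$ is infinite. Put $C_m=C$, and let $B_m$ be given by (P3) for the prime subgroup $C\cap F$ of $F$. Suppose that $X\in\mathcal C_0$ does not contain $B_m$. Then $X\cap F\subseteq C\cap F$, and equality holds because $|F:X\cap F|\leq|Q:X|=|F:C\cap F|$. So $B_m$ is as required.

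We now have $B_m\subseteq C_j$ exactly when $j\neq m$. Hence the images of the $B_m$ in $Q/\bigcap_jC_j$ are non-trivial, perfect, and commute pairwise. Let $E_n$ be generated by the first $n$ of them. A non-trivial perfect group is not contained in a group which it centralizes. So each $\rho(B_m)\neq1$ at least doubles the order of the group generated by the earlier ones.
\end{proof}

\subsection{Profinite words with constants}
Fix $d=b+3\geq4$, with $b$ as in Theorem \ref{finite}(3). For a finite group $E$, let $\Gamma(E)$ be the profinite completion of the free product of $E$ with the free group on $t_1,\dots,t_d$. An \textit{$E$-group} is a group $P$ together with a homomorphism $E\to P$.

Let $P$ be an $E$-group which is profinite, or discrete and locally finite. Each $y\in P^d$ determines a continuous homomorphism $\theta_y\colon\Gamma(E)\to P$ which extends $E\to P$ and sends $(t_1,\dots,t_d)$ to $y$. For $f\in\Gamma(E)$ we write $f(y)=\theta_y(f)$, and likewise for tuples $g\in\Gamma(E)^d$. Evaluation commutes with continuous homomorphisms of $E$-groups. In particular, $f(g)\in\Gamma(E)$ satisfies $f(g)(y)=f(g(y))$. Also, if $P$ is finite and $T$ is normal in $P$, then $f(yT^d)\subseteq f(y)T$.

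A \textit{configuration} is a pair $(P,Y)$, where $P$ is a monolithic $E$-group with socle $T$, and $Y=yT^d$ is a coset in $P^d$ with $\theta_y(\Gamma(E))T=P$. An isomorphism of configurations is an isomorphism of $E$-groups which respects the cosets.

\begin{lemma}\label{kernels}
Let $(P,Y)$ be a configuration and $T$ the socle of $P$. Then the surjective maps among the $\theta_y$, $y\in Y$, have at least $|T|$ distinct kernels.
\end{lemma}
\begin{proof}
If $\theta_y$ is not surjective, then its image lies in a maximal subgroup $M$ with $MT=P$. Such an $M$ is core-free, and $|Y\cap M^d|/|Y|=|P:M|^{-d}$. By Theorem \ref{finite}(3), the proportion of $y\in Y$ for which $\theta_y$ is not surjective is at most $\sum_{n\geq2}n^{b-d}<1/2$.

Two surjections $\theta_y$, $y\in Y$, with the same kernel differ by an automorphism of $P$ which is trivial on $P/T$. We bound the number of these automorphisms. Write $T=S^k$ with $S$ simple, and view $P$ as a subgroup of ${\rm Aut}(T)$. Such an automorphism is conjugation by an element of ${\rm Aut}(T)$ whose class in ${\rm Out}(T)={\rm Out}(S)\wr{\rm Sym}(k)$ centralizes $P/T$. Since $P/T$ is transitive on the $k$ factors, this class is determined by its effect on the first factor. That leaves at most $k\,|{\rm Out}(S)|$ classes. As $S$ is $2$-generated, $k\,|{\rm Out}(S)|\leq k|S|\leq|T|$. So there are at most $|T|^2$ such automorphisms, and at least $|T|^{d-2}/2\geq|T|$ kernels.
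\end{proof}

The next lemma is the heart of the proof. It makes a word omit a prescribed value, while losing at most one value on each configuration.

\begin{lemma}\label{omit}
Let $B\neq1$ be a perfect subgroup of $E$, let $a\in E$ and let $f\in\Gamma(E)$. Suppose that for every monolithic $E$-group $P$, with socle $T$, the word $f$ is non-constant on every coset of $T^d$ in $P^d$. Put $\delta(P)=1$ if the image of $B$ in $P$ is a non-trivial subgroup of $T$, and $\delta(P)=0$ otherwise. Then there is $g\in\Gamma(E)^d$ such that $f^*=f(g)$ has the following properties.
\begin{enumerate}[\rm(1)]
\item If $Q$ is a locally finite group containing $E$, then $f^*(y)\neq a$ for all $y\in Q^d$.
\item For every configuration $(P,Y)$ there is a coset $Z$ of $T^d$ in $P^d$ with $|f^*(Y)|\geq|f(Z)|-\delta(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Gamma=\Gamma(E)$. For $k\geq2$ let $\Gamma_k$ be the intersection of the finitely many open normal subgroups of index less than $k$. Let $\mathcal P_k$ be the finite set of prime subgroups of index $k$.

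\textit{Step 1: The image of $\Gamma_k$ in $\prod_{C\in\mathcal P_k}\Gamma/C$ is the product of the socles.}\\
The preimage of each socle has index less than $k$, which gives one inclusion. For $C\in\mathcal P_k$, intersect all open normal subgroups of index at most $k$ other than $C$. The result lies in $\Gamma_k$ and in all other members of $\mathcal P_k$. By (P1) it does not lie in $C$, so it maps onto the socle of $\Gamma/C$.

\textit{Step 2: Construction of $g$.}\\
Put $g_1=(1,\dots,1)$. We choose $g_k\in g_{k-1}(\Gamma_k)^d$ inductively. Each $C\in\mathcal P_k$ defines a configuration, consisting of $\Gamma/C$ and the coset of the image of $(t_1,\dots,t_d)$. Fix a representative $(P,Y)$ of each isomorphism class of configurations with $|P|=k$. The $C$ which belong to this class are exactly the kernels of the surjective $\theta_y$ with $y\in Y$. For each of them fix $y_C\in Y$ with $\theta_{y_C}$ surjective and $\ker\theta_{y_C}=C$.

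The coset $Z=g_{k-1}(y)T^d$ does not depend on $y\in Y$. If $\delta(P)=0$, put $Z_0=Z$. If $\delta(P)=1$, let $Z_0$ consist of those $z\in Z$ for which $f(z)$ is not the image of $a$. Since $f$ is non-constant on $Z$, the set $Z_0$ is non-empty, and
$$|f(Z)|-\delta(P)\leq|f(Z_0)|\leq|T|.$$
By Lemma \ref{kernels} we can assign to each $C$ in the class a tuple $z_C\in Z_0$ so that the values $f(z_C)$ exhaust $f(Z_0)$. Do this for all classes. By Step 1 there is $g_k\in g_{k-1}(\Gamma_k)^d$ with $g_k(y_C)=z_C$ for all $C\in\mathcal P_k$.

The sequence $(g_k)$ converges to some $g$, and $g\equiv g_k$ modulo $\Gamma_{k+1}$. Since $\Gamma_{k+1}\subseteq C$ for $C\in\mathcal P_k$, we obtain $f^*(y_C)=f(z_C)$ for every prime subgroup $C$. This proves (2).

\textit{Step 3: Proof of {\rm(1)}.}\\
By construction, $f^*a^{-1}\notin C$ for every prime subgroup $C$ with $\delta(\Gamma/C)=1$. Suppose that $f^*(y)=a$ for some $y\in Q^d$. Then the open normal subgroup $\ker\theta_y$ contains $f^*a^{-1}$ but not $B$. This contradicts (P2).
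\end{proof}

\subsection{The diagonal argument}

\begin{proof}[Proof of Proposition \ref{countable}]
Suppose that the locally finite group $Q$ is not virtually locally soluble. Local continuity is preserved when we replace $Q$ by a quotient. So we may assume that $Q$ itself contains subgroups $B_n\subseteq E_n$ as in Lemma \ref{independent}. Write $Q=\{a_1,a_2,\dots\}$. Enlarging the $E_n$, we may assume that $a_n\in E_n$. Put $E_0=1$.

Let $P$ be a finite $E_n$-group, and let $T\neq1$ be a normal subgroup which is a direct product of non-abelian simple groups. Let $i_n(T)$ be the number of $m\leq n$ such that $B_m$ acts on $T$ as a non-trivial group of inner automorphisms. Lemma \ref{independent}, applied to $E_n\to{\rm Aut}(T)$, gives
\begin{equation}\label{few}
i_n(T)\leq\log_2|T|\leq2|T|^{1/2}.
\end{equation}

\textit{Step 1: Construction of the words.}\\
Put $f_0=t_1$. We construct $g_n\in\Gamma(E_n)^d$ such that $f_n=f_{n-1}(g_n)$ omits the value $a_n$ on $Q^d$, and such that
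\begin{equation}\label{many}
|f_n(yT^d)|\geq4|T|^{1/2}-i_n(T)
\end{equation}
for all $P$ and $T$ as above and all $y\in P^d$. For $n=0$ the inequality holds because $|T|\geq60$.

Assume \eqref{many} for $n-1$, and regard $f_{n-1}$ as an element of $\Gamma(E_n)$. By \eqref{few} it satisfies the hypothesis of Lemma \ref{omit}. Let $g_n$ be given by that lemma for $B_n$ and $a_n$. Then $f_n$ omits $a_n$.

To check \eqref{many}, put $Y=yT^d$ and replace $P$ by $\theta_y(\Gamma(E_n))T$. Write $T=T_1\times\dots\times T_r$ as a product of minimal normal subgroups of $P$. The group $P_j=P/C_P(T_j)$ is monolithic, and we identify its socle with $T_j$. If $Y_j$ is the image of $Y$ in $P_j^d$, then $(P_j,Y_j)$ is a configuration. By Lemma \ref{omit}(2) and the induction hypothesis,
$$|f_n(Y_j)|\geq4|T_j|^{1/2}-i_{n-1}(T_j)-\delta(P_j)=4|T_j|^{1/2}-i_n(T_j).$$
The natural map $Y\to\prod Y_j$ is bijective, and $P\to\prod P_j$ is injective on the coset $f_n(y)T$. Hence $|f_n(Y)|=\prod_j|f_n(Y_j)|$. For $r=1$ this gives \eqref{many}. For $r\geq2$, inequality \eqref{few} gives
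$$|f_n(Y)|\geq\prod_j2|T_j|^{1/2}\geq4|T|^{1/2}.$$

\textit{Step 2: There are $y_n\in Q^d$ with $y_{n-1}=g_n(y_n)$ for all $n\geq1$.}\\
The group $\Gamma(E_n)$ is a continuous quotient of the free profinite group on the finite set $E_n\sqcup\{t_1,\dots,t_d\}$. Lift $g_n$ to a tuple in this free group, and lift each element of $E_n$ to $K$. Substitution then defines a continuous map $\tilde g_n\colon K^d\to K^d$. For $x\in K^d$, the map $\varphi$ is continuous on the closed subgroup generated by the entries of $x$ and the lifts of the elements of $E_n$. Therefore $\varphi(\tilde g_n(x))=g_n(\varphi(x))$. By compactness there are $x_n\in K^d$ with $x_{n-1}=\tilde g_n(x_n)$ for all $n\geq1$. Put $y_n=\varphi(x_n)$.

Now $f_0(y_0)=f_1(y_1)=\dots=f_n(y_n)\neq a_n$ for every $n$. So the element $f_0(y_0)\in Q$ is missing from the enumeration of $Q$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem C}]
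Let $\varphi\colon L\to G$ be a homomorphism from a locally compact group. Let $L_1$ be as in Lemma \ref{stable}, and put $D=\varphi(L_1)$. By Proposition \ref{reduction} for $L_1$ and Proposition \ref{countable}, $D$ has a divisible abelian normal subgroup $A$ such that $D/A$ is locally finite and virtually locally soluble. Hence $D$ is virtually locally soluble. If $L$ is compact, then $D$ has finite index in $\varphi(L)$.

Now let $\varphi$ be surjective, so that $D$ is normal in $G$, and assume the condition on normal subgroups. Locally soluble torsion groups are locally finite, and their class is closed under extensions. So $D$ has a largest normal subgroup in this class. It is normal in $G$, hence trivial. In particular, nilpotent normal subgroups of $D$ are torsion-free, and $A$ is a $\Q$-vector space.

Let $g\in G$. By Fitting's theorem $A\cdot gAg^{-1}$ is nilpotent. It is therefore torsion-free and has unique roots. Every $x\in gAg^{-1}$ has a power $x^n\in A$ with $n\geq1$, and $x^n$ has an $n$-th root in $A$. Thus $x\in A$. So $A$ is normal in $G$, and $A=1$. Now $D$ has a locally soluble torsion normal subgroup of finite index, which must be trivial. Hence $D$ is finite, and so $D=1$. This means that $\ker\varphi$ is open.
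\end{proof}

\section{On discrete groups to which the theorems apply}

A group satisfies condition (a) of Theorem A as soon as it satisfies (i) and its abelian torsion subgroups are finite. For geometric groups this is much easier to verify than (iii). Recall that a group is \textit{metrically injective} if it acts properly and cocompactly by isometries on an injective metric space.

\begin{proposition}\label{geometric}
Every subgroup of a ${\rm CAT}(0)$ group or of a metrically injective group satisfies conditions {\rm(a)--(c)} of Theorem A.
\end{proposition}
\begin{proof}
CAT$(0)$ groups and metrically injective groups satisfy (i) and have finitely many conjugacy classes of finite subgroups; see \cite[Prop.~5.2, Lemmas 5.6, 5.7]{KMV} and their proofs. So the orders of their finite subgroups are bounded. An abelian torsion subgroup is locally finite, hence finite. Condition (a) passes to subgroups.
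\end{proof}

\begin{proof}[{\bf Proof of Corollary D}]
Part (1) follows from Proposition \ref{geometric} and Theorem A. The groups in (2) are infinite, and their non-trivial elements have finite cyclic centralizers \cite{Adian}. So they have neither infinite abelian subgroups nor non-trivial finite normal subgroups, and Theorem A applies. The normal subgroups excluded in Theorem C are amenable, which gives (3). By a theorem of Mal'cev \cite[12.5.2]{Robinson}, an infinite simple group is not locally soluble. So (4) follows from Theorem C as well.
\end{proof}

We close with two examples concerning the hypotheses of Theorems B and C.

\begin{example}\label{ex:large}
Let $M=\bigoplus_\N\Z$ be discrete, and let the compact group $\{\pm1\}^\N$ act on it coordinatewise. Then $L=M\rtimes\{\pm1\}^\N$ is locally compact. Let $G$ be the same group with the discrete topology, so that $|G|=2^{\aleph_0}$. All squares lie in the free abelian group $M$. Hence $G$ contains none of $\Q$, $\Z_p$, $\Z(p^\infty)$, $\Pi(\pi)$. Since $M$ is its own centralizer, every non-trivial normal subgroup meets $M$ non-trivially. Thus $G$ satisfies (i), (ii) and (iv). However, the identity map $L\to G$ is discontinuous and maps no open normal subgroup onto a torsion group. So for $|G|=2^{\aleph_0}$ the open subgroup in Theorem B cannot always be chosen normal.
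\end{example}

\begin{example}
None of the three kinds of normal subgroups can be left out of Theorem C. For the first two, consider $G=A_5$ and $G=\Q$, which are discontinuous images of compact groups by Section 4. For the third, let $G=\mathbb F_p(t)\rtimes\Z$, where a generator of $\Z$ acts as multiplication by $t$. Every non-trivial normal subgroup of $G$ contains an infinite group of exponent $p$, so it is neither finite nor a $\Q$-vector space. An $\mathbb F_p(t)$-linear retraction $\mathbb F_p((t))\to\mathbb F_p(t)$ induces a surjection from the locally compact group $\mathbb F_p((t))\rtimes\Z$ onto $G$. It is discontinuous, because $t^n\to0$ in $\mathbb F_p((t))$.
\end{example}

In contrast to Theorem A and Theorem B(2), we do not claim that the criterion in Theorem C is necessary. We leave open exactly which countable groups outside the class of Theorem A satisfy $\EpiEq$.

\end{document}
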